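\documentclass[letterpaper,leqno,11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[height=9.6in,width=5.95in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\I}{{\rm i}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\uno}[1]{\mathbf{1}_{#1}}
\newcommand{\Fgue}{F_{\mathrm{GUE}}}
\newcommand{\Fgoe}{F_{\mathrm{GOE}}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\KA}{K_{\Ai}}

\numberwithin{equation}{section}

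\begin{document}

\title{The minimum of the Airy$_1$ and Airy$_2$ processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact asymptotics of the probability that the Airy$_1$ or the Airy$_2$ process falls below a very low level somewhere in a given interval. We deduce that the minimum over a long interval has Gumbel fluctuations, and we give an integral test for the lower envelope. The asymptotics contain a constant of Pickands type, which is the same for the two processes and is strictly smaller than its Brownian value. The proofs rest on a version of the continuum statistics formula of Corwin, Quastel and Remenik for the process conditioned to be low at one point. In the limit, the Airy kernel in that formula is replaced by a Bessel kernel.
\end{abstract}

\maketitle

\section{Introduction}

The Airy$_2$ process $\ca_2$ of Pr\"ahofer and Spohn \cite{PS} and the Airy$_1$ process $\ca_1$ of Sasamoto \cite{Sas} describe the height profile of a growth model in the KPZ class at large times, for curved and for flat initial data respectively. Both are stationary, both look locally like Brownian motion with diffusion coefficient $2$, and both are specified by Fredholm determinants. For instance,
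\begin{equation}\label{eq:ext}
\pp\big(\ca_2(t_i)\le a_i,\ i=1,\dots,n\big)
=\det\!\Big(I-\big[P_{a_i}e^{(t_i-t_j)H}(\KA-\uno{t_i<t_j}I)P_{a_j}\big]_{i,j=1}^n\Big).
\end{equation}
Here $P_a$ is multiplication by $\uno{x>a}$ (we will also write $\bar P_a=I-P_a$), $H=-\Delta+x$ with $\Delta=\p_x^2$, and $\KA(x,y)=\int_0^\infty dr\Ai(x+r)\Ai(y+r)$ is the spectral projection of $H$ for the negative half-line.

Let $q$ be the Hastings--McLeod solution of Painlev\'e II. It is positive, and $q(s)^2\sim|s|/2$ as $s\to-\infty$ \cite{HM}. Put $\lambda(s)=\int_s^\infty q^2$. The marginals are $\pp(\ca_2(0)\le a)=\Fgue(a)$ and $\pp(\ca_1(0)\le a)=\Fgoe(2a)$, where \cite{TWa,TWc,FS}
\begin{equation}\label{eq:TW}
\Fgue(s)=e^{-\int_s^\infty\lambda},\qquad \Fgoe(s)^2=\Fgue(s)\,e^{-\int_s^\infty q}.
\end{equation}

The extremes of these processes over long intervals have been studied by several authors. Pu \cite{Pu} found the growth rate of the maximum of $\ca_1$. Basu and Bhattacharjee \cite{BB} treated maxima and minima to first order, and proved that almost surely
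\begin{equation}\label{eq:BB}
\frac{\min_{[0,T]}\ca_1}{(\log T)^{1/3}}\longrightarrow-3^{1/3},\qquad
\frac{\min_{[0,T]}\ca_2}{(\log T)^{1/3}}\longrightarrow-12^{1/3}.
\end{equation}
Very recently Chen and Pu \cite{CP} obtained Gumbel fluctuations for the maximum of $\ca_1$. As far as we know, the fluctuations of the minimum have remained open for both processes. In this article we determine them. Define
\begin{equation}\label{eq:r}
\begin{aligned}
r_1(M)&=c_1M^{63/16}e^{-\frac13M^3-\frac23M^{3/2}},&\qquad c_1&=2^{-7/24}e^{\zeta'(-1)/2},\\
r_2(M)&=c_2M^{31/8}e^{-\frac1{12}M^3},& c_2&=2^{-95/24}e^{\zeta'(-1)}.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:tail}
There is a constant $\fp\in(0,1)$ such that, for $\beta=1,2$ and every $T>0$,
\[\pp\Big(\min_{t\in[0,T]}\ca_\beta(t)\le-M\Big)=(1+o(1))\,\fp\,T\,r_\beta(M)\qquad\text{as }M\to\infty.\]
\end{thm}

\begin{thm}\label{thm:gumbel}
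Let $m_\beta=|\min_{[0,T]}\ca_\beta|$. As $T\to\infty$, each of the random variables
\begin{gather*}
\tfrac13m_1^3+\tfrac23m_1^{3/2}-\log T-\tfrac{21}{16}\log(3\log T)-\log(c_1\fp),\\
\tfrac1{12}m_2^3-\log T-\tfrac{31}{24}\log(12\log T)-\log(c_2\fp)
\end{gather*}
converges in law to the Gumbel distribution $\exp(-e^{-x})$.
\end{thm}

\begin{thm}\label{thm:test}
Let $\phi$ be positive, nondecreasing and unbounded on $[0,\infty)$. The probability that $\ca_\beta(t)\le-\phi(t)$ for arbitrarily large $t$ is $0$ if $\int_0^\infty dt\,r_\beta(\phi(t))$ is finite, and $1$ otherwise.
\end{thm}

Theorem \ref{thm:test} sharpens the lower envelope given by \eqref{eq:BB}. For example, $\ca_2$ keeps returning to the curve $-(12\log t+\gamma\log\log t)^{1/3}$ if and only if $\gamma\le55/2$.

The inequality $\fp<1$ shows that these results are not explained by the local Brownian behavior of the paths. For a stationary one dimensional diffusion with diffusion coefficient $2$ and the same marginal, the usual computation with the scale function gives the rate $r_\beta(M)$, which corresponds to $\fp=1$. For $\ca_2$ there is a simple picture behind the difference. It is the top curve of a non-intersecting system, so at a deep minimum it is pressed against many other curves, and all of them affect its motion.

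Our starting point is the idea of Corwin, Quastel and Remenik \cite{CQR} that the probability for an Airy process to stay below a barrier is a determinant built from the same probability for Brownian motion. Let $S\subseteq[0,T]$ be compact with $0\in S$, let $g$ be continuous on $S$, and set
\[\Lambda^g_S(x,y)=p_T(x-y)\,\pp_{W(0)=x,\,W(T)=y}\big(W\le g\text{ on }S\big),\qquad p_T(x)=\frac{e^{-x^2/4T}}{\sqrt{4\pi T}},\]
where $W$ is a Brownian bridge with diffusion coefficient $2$. The formula reads
\begin{equation}\label{eq:cont}
\pp\big(X\le g\text{ on }S\big)=\det\!\big(I-K+\Lambda^g_Se^{-T\Delta}K\big).
\end{equation}
Here either $X(t)=\ca_2(t)-t^2$ and $K=\KA$, or $X=\ca_1$ and $K=B$, with $B(x,y)=\Ai(x+y)$. The first case is due to \cite{CQR}; see \cite[Section 4]{MQR} for this way of writing it. The second is \cite[Theorems 1 and 4]{QR}. We will quote \eqref{eq:cont} only for finite $S$. The backward heat operator always acts on entire functions of order at most $3/2$, on which
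\begin{equation}\label{eq:back}
e^{-T\Delta}f(x)=\int_{-\infty}^\infty dz\,p_T(z)f(x+\I z).
\end{equation}

Formula \eqref{eq:cont} applies directly to maxima, and this is how it is used in \cite{CP}. For minima there are two difficulties. There is no formula for the probability of staying \emph{above} a barrier, and for a barrier at depth $M$ the determinant is of size $e^{-cM^3}$, so that its Fredholm series is dominated by cancellations. We deal with the second difficulty by dividing out the cost of being low at one point. Let $a=g(0)$, and put
\[\Gamma^g_S=\bar P_ae^{T\Delta}-\Lambda^g_S,\qquad R_a=K+KP_a(I-P_aKP_a)^{-1}P_aK.\]
The kernel $\Gamma^g_S$ is the weight of the Brownian paths which start below the barrier and later exceed it. Since $K-\Lambda^g_Se^{-T\Delta}K=P_aK+\Gamma^g_Se^{-T\Delta}K$ and $R_a=K(I-P_aK)^{-1}$, we are led to the conditional formula
\begin{equation}\label{eq:cond}
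\pp\big(X\le g\text{ on }S\,\big|\,X(0)\le a\big)=\det\!\big(I-\Gamma^g_Se^{-T\Delta}R_a\big).
\end{equation}
The point is that $\Gamma^g_S$ is invariant under Brownian scaling. To zoom in on a deep minimum we therefore only have to understand $R_a$ near $(a,a)$.

The following notation is used throughout. We write $a=-M$, with $M$ large, and
\[s=a\ \text{ for }\ca_2\text{ and }K=\KA,\qquad s=2a\ \text{ for }\ca_1\text{ and }K=\pm B,\qquad\lambda=\lambda(s)\sim s^2/4.\]
The letter $\ca$ stands for either process, and $F(a)=\pp(\ca(0)\le a)$. Positive constants $C,c$ do not depend on $M$ and may change from line to line. From \eqref{eq:TW}, and from the lower tail asymptotics of the Tracy--Widom distributions \cite{DIK,BBD}, we have
\begin{equation}\label{eq:F}
\frac{F(a+x/\lambda)}{F(a)}\longrightarrow e^x,\qquad\lambda^2F(a)\sim r_\beta(M).
\end{equation}
Finally, let $j(x)=\sum_{n\ge0}x^n/n!^2=J_0(2\sqrt{-x})$ and
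\[\sJ(x,y)=\int_0^1dv\,j(vx)j(vy).\]
Up to a change of scale, this is the Bessel kernel of index $0$ \cite{TWb}, placed on $(-\infty,0]$.

\begin{lem}\label{lem:R}
Let $K$ be $\KA$, $B$ or $-B$, and let $\hat R_a(x,y)=\lambda^{-1}R_a(a+x/\lambda,a+y/\lambda)$. Then $\hat R_a$ is entire,
\begin{equation}\label{eq:Rbd}
|\hat R_a(x,y)|\le Ce^{C(|x|^{3/2}+|y|^{3/2})}\qquad\text{for all }x,y\in\cc,
\end{equation}
and $\hat R_a\to\sJ$ locally uniformly as $a\to-\infty$. If $K=\KA$, then in addition $R_a(a+x,a+x)$ is nonincreasing in $a$ for each real $x$, and $\tr(P_aR_aP_a)\le e^{CM^2}$.
\end{lem}

This yields the continuum statistics of a deep valley, which are the same for the two processes.

\begin{thm}\label{thm:local}
Let $S$ and $g$ be as above, with $g(0)=0$. Then
\[\lim_{a\to-\infty}\pp\big(\ca(t/\lambda^2)\le a+g(t)/\lambda\text{ for }t\in S\,\big|\,\ca(0)\le a\big)=\det\!\big(I-\Gamma^g_Se^{-T\Delta}\sJ\big).\]
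\end{thm}

The first difficulty is now handled by inclusion--exclusion on a mesh of size $\delta/\lambda^2$, followed by the limit $\delta\to0$. Writing $D(S)$ for the determinant in Theorem \ref{thm:local} with $g\equiv0$, we will find that
\begin{equation}\label{eq:p}
\fp=\lim_{\delta\to0}\frac{\theta_\delta}\delta,\qquad\theta_\delta=\lim_{n\to\infty}\theta_{\delta,n},\qquad
\theta_{\delta,n}=\sum_{S\subseteq\{\delta,2\delta,\dots,n\delta\}}(-1)^{|S|}D(S\cup\{0\}).
\end{equation}
We do not know a closed form for $\fp$. The general scheme is that of Pickands \cite{Pic} for Gaussian processes. It requires an estimate showing that the process does not return to the level $a$ once it has left the valley, and most of our work goes into this estimate.

\begin{prop}\label{prop:two}
Let $G(t)=\pp(\ca(t)\le a\,|\,\ca(0)\le a)$ and $t_M=\exp(M^{5/2})$. Then, for large $M$,
\[G(t)\le C(\lambda^2t)^{-2}\quad\text{for }0<t\le t_M,\qquad\text{and}\qquad\sup_{t\ge t_M}G(t)\le(1+o(1))F(a).\]
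\end{prop}

Section \ref{sec:lpp} collects some correlation inequalities which the Airy processes inherit from last passage percolation. In Section \ref{sec:local} we justify \eqref{eq:cond} and prove Theorem \ref{thm:local}, and in Section \ref{sec:main} we derive Theorems \ref{thm:tail}--\ref{thm:test}. Proposition \ref{prop:two} is proved in Section \ref{sec:two}. The last section, which is independent of the others, proves Lemma \ref{lem:R}.

\section{Correlation inequalities through last passage percolation}\label{sec:lpp}

Let $w(n,i)$ be independent exponential variables of mean one, and define
\[h_{n+1}(i)=\max\{h_n(i),h_n(i+1)\}+w(n+1,i),\qquad i\in\mathbb Z.\]
After centering and scaling, the finite-dimensional distributions of $h_n$ converge. If $h_0\equiv0$ the limit is $\ca_1$. If $h_0$ is $0$ at one site and $-\infty$ elsewhere, the limit is $\ca_2(y)-y^2$. Letting that site vary, with the same weights, produces the Airy sheet $\cs(x,y)$, for which $\cs(0,y)=\ca_2(y)-y^2$. We refer to \cite{BFPS,MQR,DV} for these facts.

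\begin{lem}\label{lem:corr}
Consider finitely many values of $\ca_1$, of $\ca_2$ or of $\cs$, and let $\tau$ be their joint distribution function.
\begin{enumerate}[label=(\alph*)]
\item The values are associated: bounded increasing functions of them have nonnegative covariance. In particular $\tau>0$.
\item The function $\log\tau$ is concave.
\item For $\ca_1$ and $\ca_2$ we have $\tau(x\wedge y)\tau(x\vee y)\ge\tau(x)\tau(y)$, where $\wedge$ and $\vee$ are taken coordinatewise.
\end{enumerate}
\end{lem}

Parts (a) and (b) are known; see for example \cite{Pu} for association and \cite{BKM} for log-concavity arguments of this kind.

\begin{proof}
The limiting distribution functions are continuous, so it is enough to consider $h_n$. Each $h_n(i)$ is an increasing convex function of the weights. Thus (a) is Harris' inequality, and (b) is Pr\'ekopa's theorem on marginals of log-concave functions.

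The inequality in (c) is preserved by products and by integrating out variables \cite{KR}. It holds at time $0$, where $\tau$ is a product of indicator functions. Let $\tau_n$ be the distribution function of $h_n(1),\dots,h_n(m+1)$, and $\tau_{n+1}$ that of $h_{n+1}(1),\dots,h_{n+1}(m)$. Then
\[\tau_{n+1}(x)=\int_{\rr^m}dz\,\tau_n(z^\flat)\prod_{i=1}^me^{z_i-x_i}\uno{z_i\le x_i},\qquad z^\flat=(z_1,\,z_1\wedge z_2,\dots,z_{m-1}\wedge z_m,\,z_m).\]
Each factor in the product satisfies the inequality as a function of $(x_i,z_i)$. So does $z\mapsto\tau_n(z^\flat)$, by induction, because $\tau_n$ is increasing, $(z\wedge y)^\flat=z^\flat\wedge y^\flat$ and $(z\vee y)^\flat\ge z^\flat\vee y^\flat$. Sites which are not needed are removed by sending their coordinates to $+\infty$.
\end{proof}

We record three consequences. Applying (c) at the times $0,t,t+t'$ to $(a,a,\infty)$ and $(\infty,a,a)$ gives
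\begin{equation}\label{eq:super}
G(t+t')\ge G(t)G(t').
\end{equation}
Applying it to $(a,b)$ and $(\infty,a)$ gives
\begin{equation}\label{eq:levels}
\frac{\pp(\ca(t)\le a,\,\ca(t')\le b)}{F(a)F(b)}\le\frac{G(|t-t'|)}{F(a)}\qquad\text{for }b\ge a.
\end{equation}
Finally, divide finitely many events $I_i=\{\ca(t_i)\le a\}$ into blocks, and let $U_k$ be the union of the events in block $k$. Then
\begin{equation}\label{eq:blocks}
0\le\pp\Big(\bigcap_kU_k^c\Big)-\prod_k\pp(U_k^c)\le\sum_{i,j\text{ in different blocks}}\Cov(\uno{I_i},\uno{I_j}).
\end{equation}
This is a standard inequality for associated variables \cite{New}. To see it, note that a sum of indicators minus their maximum is an increasing function of them. By (a), the covariance of two such maxima is then at most the covariance of the two sums. Now remove the blocks one at a time.

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

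We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and use the inequalities \cite{Sim}
\begin{equation}\label{eq:fred}
\|YZ\|_1\le\|Y\|_2\|Z\|_2,\qquad|\det(I-Y)-\det(I-Z)|\le\|Y-Z\|_1e^{1+\|Y\|_1+\|Z\|_1}.
\end{equation}
Determinants of kernels are understood as Fredholm series. They are not affected by conjugation with a positive function, and they agree with the operator determinant whenever the conjugated kernel is trace class.

Let $S$ be finite, and let $K$ be $\KA$ or $\pm B$. We have $e^{-T\Delta}\!\Ai(x)=e^{-Tx-2T^3/3}\Ai(x+T^2)$, and by the reflection principle
\begin{equation}\label{eq:gauss}
0\le\Gamma^g_S(x,y)\le p_T\big((|x-a|+|y-a|-2m)_+\big),\qquad m=a-\min\nolimits_Sg.
\end{equation}
After conjugation by $1+e^{-(T+1)x}$, the kernels $P_aK$ and $\Gamma^g_Se^{-T\Delta}K$ therefore decay exponentially in both variables, together with their derivatives in the second variable. Hence they are trace class, and multiplicativity of the determinant gives
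\begin{equation}\label{eq:factor}
\det\!\big(I-P_aK-\Gamma^g_Se^{-T\Delta}K\big)=\det(I-P_aK)\det\!\big(I-\Gamma^g_Se^{-T\Delta}R_a\big).
\end{equation}
With \eqref{eq:cont}, this proves \eqref{eq:cond} for finite $S$.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $g_\lambda=g$ for $\ca_1$ and $g_\lambda(t)=g(t)-t^2/\lambda^3$ for $\ca_2$. If $S$ is finite, then by \eqref{eq:cond} and Brownian scaling the probability in the theorem equals
\begin{equation}\label{eq:scaled}
\det\!\big(I-\Gamma^{g_\lambda}_Se^{-T\Delta}\hat R_a\big)=\det\!\Big(I-\big(\omega\Gamma^{g_\lambda}_S\omega\big)\big(\omega^{-1}e^{-T\Delta}\hat R_a\,\omega^{-1}\big)\Big),
\end{equation}
where $\omega(x)=e^{C_1|x|^{3/2}}$. We fix $C_1$ so large that, by \eqref{eq:back} and \eqref{eq:Rbd},
\begin{equation}\label{eq:dom}
\big|\omega^{-1}e^{-T\Delta}\hat R_a\,\omega^{-1}\big|(x,y)\le Ce^{CT^3-|x|^{3/2}-|y|^{3/2}}\qquad\text{for }x,y\in\rr,\ T>0.
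\end{equation}
By \eqref{eq:gauss} and \eqref{eq:dom}, both factors in \eqref{eq:scaled} are dominated by square integrable kernels, uniformly in $a$ and over subsets of $S$.

For general $S$, take finite sets $S_n\ni0$ increasing to a dense subset of $S$. By continuity of paths the probabilities converge, and $\Gamma^{g_\lambda}_{S_n}\to\Gamma^{g_\lambda}_S$ pointwise. Dominated convergence and \eqref{eq:fred} then show that \eqref{eq:scaled} is the required probability for every compact $S$.

Now let $a\to-\infty$. Lemma \ref{lem:R} gives $e^{-T\Delta}\hat R_a\to e^{-T\Delta}\sJ$ pointwise. Also $\Gamma^{g_\lambda}_S(x,y)\to\Gamma^g_S(x,y)$, unless $\max_S(W-g)$ has an atom at $0$. That happens only for a null set of $(x,y)$, since adding a constant to both endpoints adds it to the maximum. A second application of dominated convergence and \eqref{eq:fred} finishes the proof.
\end{proof}

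For two points we need a bound that is uniform in the time separation. Define
\[D_a(t,y)=\det\!\big(I-\bar P_0e^{t\Delta}P_ye^{-t\Delta}\hat R_a\big).\]
For $K=\KA$ or $B$, this equals $\pp(X(t/\lambda^2)\le a+y/\lambda\,|\,X(0)\le a)$.

\begin{lem}\label{lem:short}
Let $K$ be $\KA$ or $\pm B$. For $t>0$ and $y\ge0$ we have $|D_a(t,y)-1|\le Ce^{Ct^3-y^2/8t}$ whenever the right side is at most $1$.
\end{lem}

\begin{proof}
If $u\le0\le y<v$ then $|u|$ and $|v|$ are at most $r=v-u$. Since $4C_1r^{3/2}\le r^2/4t+Ct^3$,
\[\|\omega\bar P_0e^{t\Delta}P_y\omega\|_2^2\le\int_y^\infty dr\,\frac r{4\pi t}e^{-r^2/2t+4C_1r^{3/2}}\le Ce^{Ct^3-y^2/4t}.\]
Combine this with \eqref{eq:dom} and \eqref{eq:fred}.
\end{proof}

\section{Proof of Theorems \ref{thm:tail}, \ref{thm:gumbel} and \ref{thm:test}}\label{sec:main}

Fix $\delta>0$. We call $k\delta/\lambda^2$, $k\ge0$, the \emph{mesh points}, and write $I_k=\{\ca(k\delta/\lambda^2)\le a\}$. By inclusion--exclusion and Theorem \ref{thm:local},
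\[\pp(I_1^c\cap\dots\cap I_n^c\,|\,I_0)\longrightarrow\theta_{\delta,n}\qquad\text{as }a\to-\infty.\]
In particular $\theta_{\delta,n}$ decreases to a limit $\theta_\delta$, and Proposition \ref{prop:two} gives $\theta_\delta\ge1-C\delta^{-2}$. The next two lemmas treat the minimum over the mesh and the passage to continuous time.

\begin{lem}\label{lem:mesh}
If $a\to-\infty$ and $N\to\infty$ with $N=O(\lambda^2)$, then $\pp\big(\bigcup_{k<N}I_k\big)=(\theta_\delta+o(1))NF(a)$.
\end{lem}

\begin{proof}
Splitting according to the last $k$ for which $I_k$ occurs, and using stationarity, we find that the probability equals $F(a)\sum_{k<N}\pp(I_1^c\cap\dots\cap I_k^c\,|\,I_0)$. By Proposition \ref{prop:two}, each term with $k\ge n$ differs from the $n$-th term by at most $C\sum_{i>n}(i\delta)^{-2}$. Let $a\to-\infty$ and then $n\to\infty$.
\end{proof}

\begin{lem}\label{lem:chain}
Let $\delta\le1$ and $\ep=\delta^{1/4}$. There is a finite $\eta(\delta)$, with $\eta(\delta)\to0$ as $\delta\to0$, such that for large $M$
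\[\pp\Big(\min_{[0,\delta/\lambda^2]}\ca\le a-2\ep/\lambda,\ \ca(\delta/\lambda^2)>a\Big)\le\delta\,\eta(\delta)F(a).\]
\end{lem}

\begin{proof}
Put $\delta_m=2^{-m}\delta$ and $a_m=a-(\ep-\delta_m^{1/4})/\lambda$. On the event in question, choose a minimizer and round it up to a positive multiple $t_m$ of $\delta_m/\lambda^2$. Then $\ca(t_0)>a_0$, while $\ca(t_m)\le a_m$ for large $m$ by continuity. For the first such $m$ we have
\[\ca(t_m)\le a_m,\qquad t_{m-1}=t_m+\delta_m/\lambda^2,\qquad\ca(t_{m-1})>a_m+(2^{1/4}-1)\delta_m^{1/4}/\lambda.\]
There are at most $2^m$ possible values of $t_m$. For each of them we apply Lemma \ref{lem:short} at the level $a_m$. This change of level alters $\lambda$ by a factor $1+o(1)$, and for $\ca_2$ the parabola alters $y$ by $O(\delta_m^2/\lambda^3)$. Both effects are negligible uniformly in $m$. The probability is therefore at most $CF(a)\sum_{m\ge1}2^m\exp(-c\delta_m^{-1/2})$, and the sum is $o(\delta)$.
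\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $\pp(\min_{[0,T]}\ca\le a)/(T\lambda^2F(a))$ as $a\to-\infty$. The interval $[0,T]$ contains $T\lambda^2/\delta+O(1)$ mesh points. The two lemmas and \eqref{eq:F} give
\[\ell_-\ge\frac{\theta_\delta}\delta\quad\text{for all }\delta>0,\qquad\ell_+\le e^{2\ep}\Big(\frac{\theta_\delta}\delta+\eta(\delta)\Big)\quad\text{for }\delta\le1.\]
Taking $\delta$ large shows that $\ell_->0$, and taking $\delta=1$ shows that $\ell_+<\infty$. Letting $\delta\to0$, we see that the limit $\fp$ in \eqref{eq:p} exists and equals both $\ell_-$ and $\ell_+$. By \eqref{eq:F} this is the asserted asymptotic formula.

It remains to prove that $\fp<1$, and for this we may work with $\ca_2$. Let $x_1>x_2$ be the top two points of the Airy point process, in the coordinate $\lambda(\,\cdot-a)$. Conditioned to have no points above $a$, that process is determinantal on $(-\infty,a]$ with kernel $R_a$. By Lemma \ref{lem:R}, after rescaling it converges to the determinantal process on $(-\infty,0]$ with kernel $\sJ$. The latter has infinitely many points, because $\sJ$ is symmetric and has infinite trace. Applying this at the levels $a+L/\lambda$, we see that $F(a)^{-1}$ times the law of $(x_1,x_2)$ converges weakly, on each set $\{x_1\le L\}$, to a measure $\nu$. By \eqref{eq:F}, translating both points by $y$ multiplies $\nu$ by $e^y$. Hence $\nu=e^{x_1}dx_1\otimes\rho$, where $\rho$ is a probability law for the gap $x_1-x_2$.

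Now recall that $\ca_2$ is the limit of the top particle in stationary Dyson Brownian motion for GUE \cite{FNH,TWd}. In the edge scaling this is a reversible diffusion with Dirichlet form $\ee|\nabla f|^2$. Observe it at the mesh points, with transition operator $\mathcal P$, and let $\sigma$ be the first $k\ge1$ for which $I_k$ occurs. Let $f(x_1,x_2)$ be bounded, Lipschitz and piecewise smooth, equal to $1$ for $x_1\le0$ and to $0$ for $x_1\ge L$. For $0<z<1$, the Dirichlet principle for the chain killed with probability $1-z$ at each step gives
\[(1-z^n)\pp(I_0,\,\sigma>n)\le\ee\big[\uno{I_0}(1-z^\sigma)\big]\le\langle f,(I-z\mathcal P)f\rangle\le(1-z)\ee f^2+\delta\,\ee|\nabla f|^2,\]
where the gradient is now in the variables $x_1,x_2$. Send the number of particles to infinity and divide by $F(a)$. Then let $a\to-\infty$, $n\to\infty$, $z\to1$ and $\delta\to0$, in this order. The result is $\fp\le\int|\nabla f|^2d\nu$. For $0\le x_1\le L$ choose
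\[f=\frac{e^{-x_1}-e^{-L}}{1-e^{-L}}+\kappa\,\psi(x_1)\arctan(x_1-x_2),\]
where $\psi$ is a smooth probability density supported in $(0,1)$. Since $\int\psi'=0$,
\[\int|\nabla f|^2d\nu=\frac1{1-e^{-L}}\Big(1-2\kappa\int\frac{\rho(dy)}{1+y^2}\Big)+O(\kappa^2),\]
uniformly in $L\ge1$. This is less than $1$ if $\kappa>0$ is small and $L$ is then taken large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
Let $T\to\infty$ and $a\to-\infty$ with $T\lambda^2F(a)\to z\in(0,\infty)$. We claim that
\begin{equation}\label{eq:poisson}
\pp\Big(\min_{[0,T]}\ca>a\Big)\longrightarrow e^{-\fp z}.
\end{equation}
By monotonicity we may take $T$ to be an integer. Group the mesh points of $[0,T)$ into blocks according to the unit interval containing them. By Lemma \ref{lem:mesh}, the product in \eqref{eq:blocks} tends to $e^{-z\theta_\delta/\delta}$.

The number of pairs $(i,i+d)$ lying in different blocks is at most $CT\min\{d,\lambda^2/\delta\}$. By Proposition \ref{prop:two}, the pairs at distance at most $t_M$ contribute to the right side of \eqref{eq:blocks} no more than
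\[CTF(a)\sum_{d\ge1}\frac{\min\{d,\lambda^2/\delta\}}{(d\delta)^2}=O(\lambda^{-2}\log\lambda).\]
The remaining pairs contribute $(T\lambda^2/\delta)^2\,o(F(a)^2)=o(1)$. So the probability that $\ca>a$ at all mesh points of $[0,T)$ tends to $e^{-z\theta_\delta/\delta}$. One more mesh point changes it by at most $F(a)$. Using Lemma \ref{lem:chain} we obtain
\[\limsup\pp\Big(\min_{[0,T]}\ca>a\Big)\le e^{-z\theta_\delta/\delta},\qquad\liminf\pp\Big(\min_{[0,T]}\ca>a-\frac{2\ep}\lambda\Big)\ge e^{-z\theta_\delta/\delta}-z\eta(\delta).\]
By \eqref{eq:F}, the shift of level in the second inequality only changes $z$ by a factor $e^{2\ep}$. Letting $\delta\to0$ gives \eqref{eq:poisson}.

Since $r_\beta$ is eventually decreasing, \eqref{eq:F} and \eqref{eq:poisson} say that $-\log(\fp Tr_\beta(m_\beta))$ converges to the Gumbel law. In particular $m_1^3/\log T\to3$ and $m_2^3/\log T\to12$ in probability. Inserting this in the power of $m_\beta$ in \eqref{eq:r} gives the theorem.
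\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
If the integral is finite, Theorem \ref{thm:tail} shows that $\sum_n\pp(\min_{[n,n+1]}\ca\le-\phi(n))$ is finite, and we apply the Borel--Cantelli lemma.

Suppose that it is infinite. By monotonicity, $\sum_k4^kr_\beta(\phi(2\cdot4^k))=\infty$. For large $k$, let $M_k$ be the least $M\ge\phi(2\cdot4^k)$ with $4^kr_\beta(M)\le1$. Then $\sum_k4^kr_\beta(M_k)=\infty$, and this remains true if we keep only those $k$ for which $4^kr_\beta(M_k)\ge k^{-2}$. For these $k$, the level $M_k$ is of order $k^{1/3}$.

Take the mesh with $\delta=1$ for the level $-M_k$. Let $N_k$ be the number of its points in $[4^k,2\cdot4^k]$ at which $\ca\le-M_k$. At each such point $\ca(t)\le-\phi(t)$. We have $\ee N_k\sim4^kr_\beta(M_k)\le1$, and Proposition \ref{prop:two} gives $\Var N_k\le C\,\ee N_k$. For $l<k$ the two intervals are at distance at least $4^k/2$, which for large $k$ exceeds $t_M$ with $M=M_k\vee M_l$. By \eqref{eq:levels} and Proposition \ref{prop:two},
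\[\Cov(N_k,N_l)\le o(1)\,\ee N_k\,\ee N_l\qquad\text{as }k\to\infty,\text{ uniformly in }l<k.\]
The variance of $\sum_{k\le n}N_k$ is thus negligible compared with the square of its mean. By Chebyshev's inequality, $\sum_kN_k=\infty$ almost surely.
\end{proof}

\section{Proof of Proposition \ref{prop:two}}\label{sec:two}

For $\ca_2$ the proof uses the positivity of the operators in \eqref{eq:ext}. For $\ca_1$ this positivity is missing, and we will transfer the estimate from $\ca_2$ by means of a differential inequality.

We begin with $\ca_2$. Write $K=\KA$ and $P=P_a$, and consider the following nonnegative operators on $L^2(a,\infty)$:
\[K_a=PKP,\qquad Y=(I-K_a)^{-1},\qquad A_+=Pe^{-tH}(I-K)P,\qquad A_-=Pe^{tH}KP.\]
Taking a Schur complement in \eqref{eq:ext} with $n=2$, we get
\[G(t)=\det(I-K_a)\det(I+YA_-YA_+).\]
The last determinant is increasing in each of the nonnegative operators $A_\pm$. Since $A_+\le I-K_a$,
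\begin{equation}\label{eq:holes}
G(t)\le F(a)\det(I+YA_-)=\det(I-K_a+A_-).
\end{equation}
We may instead use $A_-\le K_a$. Let $f_t=I-e^{-tH_+}$, where $H_+$ is the positive part of $H$, so that $A_+=I-K_a-Pf_tP$. With $V=(K_aY)^{1/2}$ we obtain
\begin{equation}\label{eq:particles}
G(t)\le\det(I-K_a+VA_+V)=\det(I-VPf_tPV)\le\exp\!\big(-\tr(V^2Pf_tP)\big).
\end{equation}
The second bound is the useful one for small $t$, and the first for large $t$.

\begin{lem}\label{lem:small}
Let $\ca=\ca_2$ and $p>0$. Then $G(t)\le C_p(\lambda^2t)^{-p}$ for large $M$ and $0<t\le M$.
\end{lem}

\begin{proof}
We bound the right side of \eqref{eq:particles}. It is nonincreasing in $t$, and $\lambda^2/M\ge(\lambda^2M)^{1/2}$ for large $M$. As $p$ is arbitrary, we may assume that $t\le1/M$.

Since $K$ is a projection, $R_a=K(I-KPK)^{-1}K$ and $R_a\bar P_aR_a=R_a$. Hence $\Pi=\bar P_aR_a\bar P_a$ is an orthogonal projection. Moreover $V^2=PR_aP$. As $f_t^{1/2}K=0$, we have $f_t^{1/2}PR_a=-f_t^{1/2}\bar P_aR_a$, and therefore
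\[\tr(V^2Pf_tP)=\tr\!\big(f_t^{1/2}\,\Pi\,f_t^{1/2}\big)\ge\|f_t\Pi\|_2^2.\]
Let $\chi$ be the indicator function of $[a-\sqrt t,a]$. Then $\|\chi\Pi\|_2\le\|\chi e^{-tH_+}\|_2+\|f_t\Pi\|_2$. Using $\int_{-u}^\infty\Ai^2\le C(1+u)^{1/2}$ for $u\ge0$, we find
\[\|\chi e^{-tH_+}\|_2^2=\int_{a-\sqrt t}^adx\int_{-\infty}^\infty dE\,e^{-2tE_+}\Ai(x-E)^2\le C\sqrt t\,\big(\sqrt M+t^{-1/2}\big)\le C.\]
It follows that
\begin{equation}\label{eq:count}
\tr(V^2Pf_tP)\ge\tfrac12\|\chi\Pi\|_2^2-C=\tfrac12\int_0^{\sqrt t}dx\,R_a(a-x,a-x)-C.
\end{equation}

Choose $\kappa$ so that $\kappa\sJ(-\kappa,-\kappa)=\int_0^\kappa dv\,J_0(2\sqrt v)^2>4p$; this is possible because the integral diverges as $\kappa\to\infty$. We may assume that $\lambda\sqrt t\ge\kappa$. For $x\in[\kappa/\lambda,\sqrt t]$, define $b\ge a$ by $\lambda(b)=\kappa/x$. Then $b\to-\infty$ as $M\to\infty$, uniformly in $x$. The monotonicity and the convergence in Lemma \ref{lem:R} give
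\[R_a(a-x,a-x)\ge R_b(b-x,b-x)=\frac\kappa x\hat R_b(-\kappa,-\kappa)\ge\frac{4p}x.\]
So the right side of \eqref{eq:count} is at least $p\log(\lambda^2t)-C_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two} for $\ca_2$]
Only $t\ge M$ remains. By Lemma \ref{lem:R}, $\|Y\|\le1+\tr(PR_aP)\le e^{CM^2}$. Also
\[\ep:=\tr A_-=\int_0^\infty dE\,e^{-tE}\int_a^\infty dx\Ai(x+E)^2\le\frac{C\sqrt M}t\le\frac C{\sqrt t}.\]
Thus \eqref{eq:holes} gives $G(t)\le F(a)\exp(\ep\|Y\|)$, which proves the statement for $t\ge t_M$.

For $M\le t\le t_M$, write the eigenvalues of $K_a$ as $1-e^{-y_k}$. Then $0\le y_k\le CM^2$ and $\sum_ky_k=-\log F(a)\ge cM^3$. The terms with $y_k<2$ add up to at most $C\tr K_a\le CM^{3/2}$. Since $0\le A_-\le K_a$ and $\|A_-\|\le\ep\le e^{-2}$, the min-max principle and \eqref{eq:holes} give
\[G(t)\le\prod_{y_k\ge2}(e^{-y_k}+\ep)\le\exp\!\Big(-\tfrac12\sum_{y_k\ge2}\min\{y_k,\log\tfrac1\ep\}\Big)\le\exp\!\big(-c\min\{M^3,M\log t\}\big).\]
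For large $M$ this is smaller than $(\lambda^2t)^{-2}$ on the whole range.
\end{proof}

We turn to $\ca_1$. The next lemma uses a two-point analogue of the factorization
\begin{equation}\label{eq:FS}
\Fgue(2a)=\det(I-P_aB)\det(I+P_aB),
\end{equation}
in which the first factor is $\Fgoe(2a)$ \cite{FS}.

\begin{lem}\label{lem:double}
Let $\ca=\ca_1$. Then $G(t)\le C(\lambda^2t)^{-2}$ for $\lambda^{-2}\le t\le\lambda^{-1/2}$.
\end{lem}

\begin{proof}
Write $\hat t=\lambda^2t\ge1$. For $b\in\rr$ let
\[Z_b=\big(I-\bar P_ae^{t\Delta}\bar P_be^{-t\Delta}\big)B=P_aB+\bar P_ae^{t\Delta}P_be^{-t\Delta}B,\]
which is trace class after the conjugation of Section \ref{sec:local}. Put $D^\pm(b)=\det(I\mp Z_b)/\det(I\mp P_aB)$. By \eqref{eq:cont},
\[D^+(b)=\pp(\ca_1(t)\le b\,|\,\ca_1(0)\le a).\]

Formula \eqref{eq:cont} holds for the KPZ fixed point with general initial data \cite[Section 4]{MQR}. For two narrow wedges of heights $-a$ and $-b'$, placed at $0$ and $t$, the kernel at time $1$ is $K=BZ_{b'}$. The corresponding profile is $X(y)=\max\{\cs(0,y)-a,\,\cs(t,y)-b'\}$ \cite{NQR,DV}. Applied to the event $\{X(0)\le a,\,X(t)\le b\}$, the formula gives
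\begin{equation}\label{eq:tau}
\begin{aligned}
\tau(b,b')&:=\pp\big(\cs(0,0)\le2a,\ \cs(0,t)\le a+b,\ \cs(t,0)\le a+b',\ \cs(t,t)\le b+b'\big)\\
&\phantom{:}=\det(I-Z_bZ_{b'}).
\end{aligned}
\end{equation}
The function $\tau$ is symmetric, and by Lemma \ref{lem:corr} it is positive and log-concave. By \eqref{eq:FS}, $\tau(b,b)=\Fgue(2a)D^+(b)D^-(b)$. Define
\[\Phi=-\log(D^+D^-),\qquad\Psi=-2\log D^+.\]
Both functions are nonnegative, nonincreasing and convex, and $\Psi(a)=-2\log G(t)$. We claim that
\begin{equation}\label{eq:riccati}
\Phi''\ge(\Phi'-\Psi')^2.
\end{equation}

Indeed, $Z_b$ is smooth in $b$ in trace norm, and its derivative has rank one: $\p_bZ_b=-u\otimes v$, with $u(x)=\uno{x\le a}p_t(x-b)$ and $v(y)=e^{-t\Delta}B(b,y)$. Set $\gamma=\langle v,(I-Z_b^2)^{-1}u\rangle$. Then
\[\Phi'-\Psi'=\langle v,(I-Z_b)^{-1}u\rangle+\langle v,(I+Z_b)^{-1}u\rangle=2\gamma.\]
On the other hand, $\p_b\log\tau=\langle v,Z_{b'}(I-Z_bZ_{b'})^{-1}u\rangle$, and
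\[\p_{b'}\big[Z_{b'}(I-Z_bZ_{b'})^{-1}\big]=(I-Z_{b'}Z_b)^{-1}(\p_{b'}Z_{b'})(I-Z_bZ_{b'})^{-1}.\]
So at $b=b'$ the off-diagonal entries of the Hessian of $-\log\tau$ equal $\gamma^2$. The Hessian is nonnegative definite and its two diagonal entries are equal, so they are at least $\gamma^2$. Adding the four entries gives $\Phi''\ge4\gamma^2$, which is \eqref{eq:riccati}.

From \eqref{eq:riccati} we deduce that
\begin{equation}\label{eq:down}
-\Phi'(a+2y)\le-\Psi'(a+y)+1/y\qquad\text{for }y>0.
\end{equation}
To see this, let $h(b)=\Psi'(a+y)-\Phi'(b)$ and suppose that $h(a+2y)>0$. By convexity, $0<h\le\Psi'-\Phi'$ on $[a+y,a+2y]$. Hence $(1/h)'=\Phi''/h^2\ge1$ there, and $h(a+2y)\le1/y$.

Next we estimate $\Phi$ at two points. Keep only the first two conditions in \eqref{eq:tau}, and recall that $t^2\le1/\lambda$. By Lemma \ref{lem:small} with $p=12$, and by \eqref{eq:F} for $\ca_2$,
\[e^{-\Phi(a+2/\lambda)}\le\frac{\pp\big(\ca_2(0)\le2a+3/\lambda,\ \ca_2(t)\le2a+3/\lambda\big)}{\Fgue(2a)}\le C\hat t^{\,-12}.\]
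By \eqref{eq:factor}, $D^\pm(a+y/\lambda)$ is the determinant $D_a(\hat t,y)$ for $K=\pm B$. Lemma \ref{lem:short} therefore shows that $\Phi(a+2C_2\hat t^{\,2}/\lambda)\le1$ for a large enough constant $C_2\ge1$. Integrating \eqref{eq:down} over $1/\lambda\le y\le C_2\hat t^{\,2}/\lambda$ now yields
\[6\log\hat t-C\le\tfrac12\big[\Phi(a+2/\lambda)-\Phi(a+2C_2\hat t^{\,2}/\lambda)\big]\le\Psi(a)+\log(C_2\hat t^{\,2}).\]
Thus $-2\log G(t)=\Psi(a)\ge4\log\hat t-C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two} for $\ca_1$]
The bound is trivial for $t\le\lambda^{-2}$, so by Lemma \ref{lem:double} we may assume that $t\ge\lambda^{-1/2}$. Basu, Busani and Ferrari \cite{BBF} proved that $\Cov(\ca_1(0),\ca_1(t))\le Ce^{-ct^3}$. By Hoeffding's identity, this covariance is the integral over $\rr^2$ of
\[\pp(\ca_1(0)\le x,\,\ca_1(t)\le y)-F(x)F(y).\]
The integrand is nonnegative by Lemma \ref{lem:corr}, and it is Lipschitz, uniformly in $t$, because $F'$ is bounded. Its supremum is therefore at most a constant times the cube root of its integral. Since $F(a)\ge e^{-M^3}$, there is a $C_3$ such that
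\[G(t)\le F(a)+Ce^{-ct^3}/F(a)=(1+o(1))F(a)\qquad\text{uniformly for }t\ge C_3M.\]
This proves both statements for $t\ge C_3M$. For $\lambda^{-1/2}\le t\le C_3M$, let $n=\lceil C_3M/t\rceil\le CM^2$. By \eqref{eq:super},
\[G(t)\le G(nt)^{1/n}\le(2F(a))^{1/n}\le e^{-cM}\le C(\lambda^2t)^{-2}.\qedhere\]
\end{proof}

\section{Proof of Lemma \ref{lem:R}}\label{sec:R}

For $K=\KA$, the kernel $R_a$ describes a soft edge meeting a hard wall, a situation studied by Claeys and Kuijlaars \cite{CK}, and a Bessel limit is what one expects when the wall is pushed far in. The differential equations below come from the method of Tracy and Widom \cite{TWa}; they were used in a related problem by Perret and Schehr \cite{PeS}. We give a complete argument because we need bounds in the whole complex plane, and also the kernels $\pm B$.

Shift the variables by $a$, and write $P=P_0$ and $\langle f,g\rangle=\int_0^\infty fg$. Put
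\[\alpha_s(x)=\Ai(x+s),\qquad B_s(x,y)=\Ai(x+y+s),\qquad K_s=B_sPB_s,\]
so that $K_s(x,y)=\KA(x+s,y+s)$. Recall that $\|PB_sP\|^2=\|PK_sP\|<1$. Let
\[L_s=(I-K_sP)^{-1}=I+K_sP(I-PK_sP)^{-1}P,\]
and define
\[Q_s=L_s\alpha_s,\qquad E_s=L_sK_s,\qquad O_s=L_sB_s.\]
These are entire in their spatial variables. Since $(I\mp B_sP)^{-1}=L_s(I\pm B_sP)$,
\begin{equation}\label{eq:EO}
R_a(a+x,a+y)=\begin{cases}E_s(x,y)&\text{if }K=\KA,\\E_s(x,y)\pm O_s(x,y)&\text{if }K=\pm B.\end{cases}
\end{equation}
By \cite{TWa}, $Q_s(0)=q(s)$.

\begin{lem}\label{lem:ode}
We have
\begin{gather}
\p_sE_s(x,y)=-Q_s(x)Q_s(y),\label{eq:dE}\\
(\p_s-\p_y)O_s(x,y)=-Q_s(x)E_s(0,y),\label{eq:dO}\\
\p_s^2Q_s(x)=\big(x+q''(s)/q(s)\big)Q_s(x).\label{eq:dQ}
\end{gather}
\end{lem}

\begin{proof}
We drop the subscript $s$. From $\p_sK=-\alpha\otimes\alpha$ we get $(\p_sL)f=-Q\langle\alpha,Lf\rangle$ and $\p_sE=(I-KP)^{-1}(\p_sK)(I-PK)^{-1}=-Q\otimes Q$. This is \eqref{eq:dE}. Equation \eqref{eq:dO} follows because $(\p_s-\p_y)B_s=0$ and $B_sPO=E$.

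For \eqref{eq:dQ}, let $\tilde Q=L\alpha'$ and $\mu=\langle\alpha,Q\rangle$, so that $\p_sQ=\tilde Q-\mu Q$. The commutator of $K$ with multiplication by $x$ is $[x,K]=\alpha\otimes\alpha'-\alpha'\otimes\alpha$, and $[x,L]=L[x,K]PL$. Hence $L(x\alpha)=xQ-\langle\alpha',Q\rangle Q+\mu\tilde Q$. Using $\alpha''=(x+s)\alpha$ we obtain
\[\p_s\tilde Q=\big(x+s-\langle\alpha,\tilde Q\rangle-\langle\alpha',Q\rangle\big)Q+\mu\tilde Q.\]
In $\p_s^2Q$ the terms in $\tilde Q$ cancel, which leaves $\p_s^2Q=(x+U(s))Q$ with $U$ independent of $x$. Setting $x=0$ identifies $U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:R}]
The monotonicity statement is immediate from \eqref{eq:dE}. For the rest we solve \eqref{eq:dQ} on $(-\infty,0]$. For $s'\le0$ take $\xi=\lambda(s')\ge\xi_0:=\lambda(0)$ as the new variable, and put
\[\varphi(\xi;x)=Q_{s'}(x)/q(s'),\qquad w(\xi)=q(s')^4.\]
Since $q$ is positive and $q(s')^2\sim|s'|/2$, we have $w(\xi)\ge c\,\xi$, and $w(\xi)/\xi\to1$ as $\xi\to\infty$. Equation \eqref{eq:dQ} becomes $\p_\xi(w\,\p_\xi\varphi)=x\varphi$, or
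\begin{equation}\label{eq:volterra}
\varphi(\xi;x)=\varphi_0(x)+\varphi_1(x)\int_{\xi_0}^\xi\frac{du}{w(u)}+x\int_{\xi_0}^\xi\frac{du}{w(u)}\int_{\xi_0}^udu'\,\varphi(u';x).
\end{equation}
Here $\varphi_0=Q_0/q(0)$ and $\varphi_1=(q'Q_s-q\,\p_sQ_s)|_{s=0}$ are entire, with $\varphi_0(0)=1$ and $\varphi_1(0)=0$.

For $x\in\cc$ and $r\ge0$ one has $|\!\Ai(x+r)|+|\!\Ai'(x+r)|\le Ce^{C|x|^{3/2}-r}$. This follows from the contour integral for $\Ai$, taken along the vertical line with real part $1+|x|^{1/2}$. By the formula for $L_0$, the functions $\varphi_0$, $\varphi_1$ and $E_0$ are therefore $O(e^{C|x|^{3/2}})$ in each complex variable. On the positive axis they are $O(e^{-x})$ in each variable.

The double integral in \eqref{eq:volterra} takes $\xi^n$ to at most $C\xi^{n+1}/(n+1)^2$. Iterating, and using $j(u)\le e^{2\sqrt u}$ for $u\ge0$, we find
\begin{equation}\label{eq:phibd}
|\varphi(\xi;x)|\le\big(|\varphi_0(x)|+C|\varphi_1(x)|\log(\xi/\xi_0)\big)e^{C\sqrt{\xi|x|}}.
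\end{equation}
As $\varphi_1(0)=0$, it follows that $|\varphi(\xi;x/\lambda)|\le Ce^{C|x|^{3/2}}$ for all $\xi\le\lambda$. Now replace $x$ by $x/\lambda$ and $\xi$ by $\lambda v$ in \eqref{eq:volterra}, with $0<v\le1$, and let $\lambda\to\infty$. The inhomogeneous term tends to $1$. By dominated convergence the $n$-th term of the iteration tends to $(vx)^n/n!^2$, and so $\varphi(\lambda v;x/\lambda)\to j(vx)$.

Integrating \eqref{eq:dE} from $s$ to $0$ gives
\begin{equation}\label{eq:Eint}
E_s(x,y)=E_0(x,y)+\int_{\xi_0}^\lambda d\xi\,\varphi(\xi;x)\varphi(\xi;y).
\end{equation}
Hence $\lambda^{-1}E_s(x/\lambda,y/\lambda)$ satisfies \eqref{eq:Rbd} and converges to $\sJ(x,y)$. The convergence is locally uniform by Vitali's theorem. From \eqref{eq:phibd} and \eqref{eq:Eint} we also get
\[\int_0^\infty dx\,E_s(x,x)\le C+C\lambda(\log\lambda)^2\int_0^\infty dx\,e^{-2x+C\sqrt{\lambda x}}\le e^{C\lambda},\]
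which is the bound on the trace. This completes the proof for $K=\KA$.

By \eqref{eq:EO}, it remains to show that $\lambda^{-1}O_s(x/\lambda,y/\lambda)$ satisfies \eqref{eq:Rbd} and tends to $0$. With $\tilde B=PB_sP$ we have
\[E_s(x,y)=\big\langle\alpha_{s+x},(I-\tilde B^2)^{-1}\alpha_{s+y}\big\rangle,\qquad O_s(x,y)=B_s(x,y)+\big\langle\alpha_{s+x},\tilde B(I-\tilde B^2)^{-1}\alpha_{s+y}\big\rangle.\]
Since $\tilde B$ is self-adjoint with norm less than $1$, the Cauchy--Schwarz inequality gives
\[|O_s(x,y)|\le|\!\Ai(s+x+y)|+E_s(x,\bar x)^{1/2}E_s(y,\bar y)^{1/2}.\]
Gronwall's inequality for the Airy equation gives $|\!\Ai(s+z)|\le C\exp(C|s|^{1/2}|z|+C|z|^{3/2})$ for $s\le-1$ and $z\in\cc$. Together with the bound for $E_s$, this proves \eqref{eq:Rbd}.

Finally $O_s(x,0)=Q_s(x)$, so for real $y$ equation \eqref{eq:dO} integrates to
\[O_s(x,y)=Q_{s+y}(x)+\int_0^ydr\,Q_{s+r}(x)E_{s+r}(0,y-r).\]
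If $x$ and $y$ are $O(1/\lambda)$, the bounds already proved show that each $Q$ here is $O(q(s))$ and that $E$ is $O(\lambda)$. Thus $O_s(x,y)=O(\sqrt M)=o(\lambda)$. This gives the convergence to $0$ for real arguments, and Vitali's theorem extends it to $\cc^2$.
\end{proof}

\end{document}
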